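\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\prf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Spec}{{\rm Spec\,}}
\renewcommand{\div}{{\rm div}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}

\begin{document}
\title{\bf Detecting Indecomposable Higher Chow Cycles on Surfaces
by Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
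\maketitle

\begin{abstract}
We give an elementary proof of M\"uller-Stach's criterion for
indecomposability in $CH^2(X,1)$ and of its sharper variant. Deligne
cohomology and variations of mixed Hodge structure are replaced by a
computation with the Leibniz rule, applied to a derivation of the field $\C$.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective complex surface. Elements of Bloch's higher
Chow group $CH^2(X,1)$ are represented by sums $\sum Z_i\otimes f_i$, where
$f_i$ is a rational function on the curve $Z_i\subset X$ and
$\sum\div(f_i)=0$. Constant functions give a map
$$\gamma:\Pic(X)\otimes\C^*\to CH^2(X,1),$$
and a class is called {\it indecomposable} if none of its positive multiples
lies in the image of $\gamma$. Early examples are due to Beilinson \cite{Be}
and Collino \cite{Col}, among others. M\"uller-Stach \cite{MS} found an
infinitesimal criterion for indecomposability on the very general member of a
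family. The aim of this paper is to give a simpler proof of that criterion.

The proof in \cite{MS} uses Chern class maps to compare the localization
sequence of higher Chow groups with that of Deligne--Beilinson cohomology. It
computes the cohomology with supports in $Z=\bigcup Z_i$, and then studies the
variation of mixed Hodge structure on $H^2(X\setminus Z)$. The later work of
M\"uller-Stach and S.~Saito \cite{MSS} and of Asakura and S.~Saito \cite{AS}
on cycles supported on a normal crossing divisor rests on the same tools. We
use none of them. If a multiple of the cycle decomposes, the relation that says
so is an element $\sum\{g_m,h_m\}$ of $K_2(\C(X))$. We differentiate the
coefficients of the functions $g_m,h_m$. This produces an explicit \v Cech
cochain, which shows that the form $\sum d\log g_m\wedge d\log h_m$ is killed
by all Kodaira--Spencer classes. The hypothesis of the criterion forbids such
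a form.

The ingredients have a history. The plan of excluding logarithmic two-forms
killed by the Kodaira--Spencer map is that of \cite{MS}. The relation between
residues and tame symbols is classical, and M.~Saito \cite[4.10]{Sa} applies it
to indecomposable cycles. Detecting cycles by differentiating the ground field
is an idea found in the work of Bloch \cite{Bl2}, Srinivas \cite{Sr} and
Esnault--Paranjape \cite{EP}; see \cite[\S3]{LS} for an account. For the
Kodaira--Spencer class of a derivation see \cite{Bu}. Closest to our
Proposition \ref{key} is \cite[\S4]{MSS}, where an infinitesimal invariant is
derived from the Deligne class, for families of surfaces in $\P^3$, and is
evaluated on decomposable cycles. Our contribution is a direct calculation
that makes the construction of any such invariant unnecessary, and its use to
prove the whole criterion.

\medskip
We now state the result. Varieties are irreducible and morphisms are
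algebraic. {\it Very general} means outside countably many proper analytic
subsets. By a {\it family of pairs} we mean a smooth proper family of surfaces
$f:\cX\to S$ over a smooth quasiprojective variety, together with a normal
crossing divisor $\cZ=\cZ_1+\cZ_2$ such that the $\cZ_i$ are smooth over $S$
of relative dimension one and $\cZ_1\cap\cZ_2$ is smooth over $S$ of relative
dimension zero. The fibers are written $X_t$ and $Z_t=Z_{1,t}+Z_{2,t}$. As in
\cite{MS}, $T(\log)$ denotes the dual of $\Omega^1(\log)$. The sequence
\begin{equation}\label{ks}
0\to T_{\cX/S}(\log\cZ)\to T_\cX(\log\cZ)\to f^*T_S\to 0,
\end{equation}
restricted to $X_t$, has as its coboundary the {\it logarithmic
Kodaira--Spencer map}
$$\rho_t:T_{S,t}\to H^1(X_t,T_{X_t}(\log Z_t)).$$
We write $W_t(\log)$ for the image of $\rho_t$.

\begin{theorem}\label{main}
{\bf (CRITERION FOR INDECOMPOSABILITY, \cite{MS})}\\
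Let $Z_1,Z_2$ be smooth connected curves meeting transversally on a smooth
projective complex surface $X$, and put $Z=Z_1+Z_2$. Let $f_i\in\C(Z_i)^*$
satisfy $\div(f_1)+\div(f_2)=0$. Assume:\\
(1) In $CH^1(Z,1)$, the cycle $Z_1\otimes f_1+Z_2\otimes f_2$ differs from
every cycle $Z_1\otimes a_1+Z_2\otimes a_2$ with $a_i\in\C^*$.\\
(2) $(X,Z_1,Z_2)$ is the fiber over $0\in S$ of a family of pairs with these
properties:\\
(a) The $f_i$ extend to rational functions $F_i$ on $\cZ_i$ whose restrictions
to every fiber satisfy $\div(F_{1,t})+\div(F_{2,t})=0$, and so give classes
$$\zeta_t=Z_{1,t}\otimes F_{1,t}+Z_{2,t}\otimes F_{2,t}\in CH^2(X_t,1).$$
(b) The following cup product has zero left kernel:
$$H^0(X,\Omega^2_X(\log Z))\otimes H^1(X,T_X(-Z))\to
H^1(X,\Omega^1_X)/\oplus_i H^0(Z_i,\cO_{Z_i}).$$
(c) The image of $H^1(X,T_X(-Z))$ in $H^1(X,T_X(\log Z))$ lies in
$W_0(\log)$.\\
(d) For very general $t$, the space $\NS(X_t)\otimes\Q$ is spanned by
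$Z_{1,t}$ and $Z_{2,t}$.\\
{\bf Then:} for very general $t$, the class $\zeta_t$ has infinite order in
the cokernel of $\gamma:\Pic(X_t)\otimes\C^*\to CH^2(X_t,1)$.
\end{theorem}

\noindent{\bf VARIANT (\cite{MS}):}\\
{\it The conclusion remains true if (2b) and (2c) are replaced by:\\
(3) The following cup product has zero left kernel:}
$$H^0(X,\Omega^2_X(\log Z))\otimes W_0(\log)\to H^1(X,\Omega^1_X(\log Z)).$$

The paper is arranged as follows. Chapter 2 lists the standard facts that we
use. Chapter 3 contains two lemmas on the very general fiber of a family, and
chapter 4 contains the computation with symbols. In chapter 5 we deduce the
theorem and the variant. Chapters 6 and 7, which are not needed for the proof,
give an example and some comments.

\section{Higher Chow Groups and Divisor Classes}

In this chapter $X$ is a smooth projective complex surface with function field
$K$, and $Z=\sum Z_i$ is a normal crossing divisor with smooth components. The
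letter $C$ always denotes an irreducible curve on $X$.

\subsection{The Group $CH^2(X,1)$}

The group $CH^2(X,1)=H^1(X,\cK_2)$ is the middle homology of the complex
$$K_2(K)\stackrel{\partial}{\longrightarrow}\bigoplus_C\C(C)^*
\stackrel{\div}{\longrightarrow}\bigoplus_{x\in X}\Z,$$
see \cite{Bl1}, \cite{Qu}. The reader may take this as the definition. The
group $K_2(K)$ is generated by symbols $\{g,h\}$ with $g,h\in K^*$, and the
components of $\partial$ are the tame symbols
$$\partial_C\{g,h\}=(-1)^{pq}\,(h^p/g^q)|_C,\qquad
p={\rm ord}_C(g),\quad q={\rm ord}_C(h).$$
The image of $\gamma$ is generated by the cycles $C\otimes c$ with
$c\in\C^*$.

\subsection{Divisor Classes and Logarithmic Forms}

If a curve $C$ has equations $s_a$ on the members of an open cover $(U_a)$,
let $[C]\in H^1(X,\Omega^1_X)$ be the class of the cocycle
$ds_b/s_b-ds_a/s_a$. We use the same symbol for its image in
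$H^1(X,\Omega^1_X(\log Z))$. We need two textbook facts \cite{GH}:

\medskip\noindent
(A) One has $h^0(\Omega^1_X)=b_1(X)/2$. The Hodge decomposition embeds
$H^1(X,\Omega^1_X)$ in $H^2(X,\C)$ and takes $[C]$ to the topological class of
$C$, up to a universal non-zero factor. In particular $C\mapsto[C]$ factors
through $\NS(X)\otimes\Q$.

\medskip\noindent
(B) Taking residues gives an exact sequence
$$0\to H^0(\Omega^1_X)\to H^0(\Omega^1_X(\log Z))\to\oplus_i H^0(\cO_{Z_i})
\to H^1(\Omega^1_X)\to H^1(\Omega^1_X(\log Z)),$$
in which $1\in H^0(\cO_{Z_i})$ maps to $[Z_i]$. In particular $[Z_i]=0$ in
$H^1(\Omega^1_X(\log Z))$.

\medskip
Contraction with a vector field $v$ is written $\iota_v$. For
$\omega\in H^0(\Omega^2_X(\log Z))$ and a class $\kappa\in H^1(T_X(\log Z))$
with cocycle $(v_{ab})$, the cup product
$\omega\cdot\kappa\in H^1(\Omega^1_X(\log Z))$ is the class of
$(\iota_{v_{ab}}\omega)$.

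\section{Deformations and Derivations}

A derivation of a ring is an additive map satisfying the Leibniz rule. It is
not required to be $\C$-linear. The symbol $d$, on the other hand, always
means the usual differential, which kills constants.

\begin{definition}\label{def}
Let $(X,Z)$ be as in chapter 2. A class $\kappa\in H^1(X,T_X(\log Z))$
{\rm comes from} a derivation $\delta:\C\to\C$ if it is represented by a
cocycle $(\theta_b-\theta_a)$, where $(U_a)$ is an affine open cover of $X$
and $\theta_a$ is a derivation of $\cO(U_a)$ that extends $\delta$ and
preserves the ideal of each $Z_i$.
\end{definition}

By the quotient rule $\theta_a$ extends to $K$ and preserves every
localization of $\cO(U_a)$. The differences $\theta_b-\theta_a$ are
$\C$-linear, so they are indeed vector fields tangent to the $Z_i$.

Now fix a family of pairs with $X_0$ and the $Z_{i,0}$ connected. By
Ehresmann's theorem all $X_t$ and $Z_{i,t}$ are connected. The $X_t$ are
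projective, being smooth complete surfaces.

\begin{lemma}\label{generic}
For very general $t$, the space $W_t(\log)$ is spanned by classes that come
from derivations of $\C$.
\end{lemma}

\prf The family has a model over a countable algebraically closed field
$k\subset\C$. Let $S_k$ be its base, $L=k(S_k)$, and $X_L$ its generic fiber.
Take $t\in S$ outside the countably many proper closed subvarieties defined
over $k$. Evaluation at $t$ embeds $L$ in $\C$, and $X_t=X_L\otimes_L\C$.
Moreover $T_{S,t}$ is spanned by the values $v(t)$ of the rational vector
fields $v\in{\rm Der}_k(L)$.

Fix such a $v$ and cover $X_L$ by affine open sets $\Spec A_a$. By
(\ref{ks}), $v$ extends to a derivation $v_a$ of $A_a$ preserving the ideals
of the $\cZ_i$. By definition, $\rho_t(v(t))$ is the class of
$(v_b-v_a)\otimes 1$. Since the characteristic is zero, $v$ also extends to a
derivation $\delta$ of $\C$. As $v_a$ and $\delta$ agree on $L$, the formula
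$$\theta_a(x\otimes c)=v_a(x)\otimes c+x\otimes\delta(c)$$
defines a derivation of $A_a\otimes_L\C$. It extends $\delta$ and preserves
the ideals of the $Z_{i,t}$, and
$\theta_b-\theta_a=(v_b-v_a)\otimes 1$. \qed

The second lemma serves only to move hypothesis (3) away from the base point.
Write $\Omega^p_t=\Omega^p_{X_t}(\log Z_t)$ and
$$N_t=\{\omega\in H^0(\Omega^2_t)\mid\omega\cdot W_t(\log)=0\}.$$

\begin{lemma}\label{open}
The set of $t\in S$ with $N_t=0$ is Zariski open.
\end{lemma}

\prf The vector bundle $\cE=\Omega^2_\cX(\log\cZ)/f^*\Omega^2_S$ fits into
exact sequences
$$0\to T^*_{S,t}\otimes\Omega^1_t\to\cE|_{X_t}\to\Omega^2_t\to 0.$$
The coboundary of $\omega\in H^0(\Omega^2_t)$ is the map
$v\mapsto-\omega\cdot\rho_t(v)$ (compare \cite[\S1]{Ka}). Indeed, if
$\omega_a$ and $v_a$ are local lifts of $\omega$ and $v$, then in $\Omega^1_t$
$$\iota_v(\omega_b-\omega_a)+\iota_{v_b-v_a}\omega
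=\iota_{v_b}\omega_b-\iota_{v_a}\omega_a.$$
Hence
$$\dim N_t=h^0(\cE|_{X_t})-\dim S\cdot h^0(\Omega^1_t).$$
The first term is upper semicontinuous in the Zariski topology, as for any
vector bundle on a proper flat family \cite[\S5]{Mum}. By (A) and (B),
$h^0(\Omega^1_t)$ is $b_1(X_t)/2$ plus the dimension of the space of linear
relations among the classes of the $Z_{i,t}$ in $H^2(X_t,\C)$. This is a
topological invariant, so it does not depend on $t$. \qed

\section{Symbols and Logarithmic Forms}

Let $(X,Z)$ be as in chapter 2.

\begin{proposition}\label{key}
Let $\xi=\sum_m\{g_m,h_m\}\in K_2(K)$, and suppose that $\partial_C\xi$ is a
constant $c_C\in\C^*$ for every $C\not\subset Z$. Put
$$\omega=\sum_m\frac{dg_m}{g_m}\wedge\frac{dh_m}{h_m}.$$
(a) The form $\omega$ lies in $H^0(X,\Omega^2_X(\log Z))$, and its residue
along $Z_i$ is $d\log(\partial_{Z_i}\xi)$.\\
(b) If $\kappa\in H^1(X,T_X(\log Z))$ comes from a derivation $\delta$ of
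$\C$, then
$$\omega\cdot\kappa=-\sum_{C\not\subset Z}\frac{\delta c_C}{c_C}\,[C]
\qquad\mbox{in }H^1(X,\Omega^1_X(\log Z)).$$
\end{proposition}

\prf Choose $U_a$ and $\theta_a$ as in Definition \ref{def}. (For part (a)
alone, take $\delta=0$ and $\theta_a=0$.) Define rational one-forms
$$\eta_a=\sum_m\Big(\frac{\theta_a g_m}{g_m}\,\frac{dh_m}{h_m}
-\frac{\theta_a h_m}{h_m}\,\frac{dg_m}{g_m}\Big).$$
By the definition of contraction,
\begin{equation}\label{diff}
\eta_b-\eta_a=\iota_{\theta_b-\theta_a}\omega.
\end{equation}

We determine the poles of $\omega$ and $\eta_a$ along a curve $C$ that meets
$U_a$. Write $\theta=\theta_a$, let $R$ be the local ring of $X$ at the generic
point of $C$, and let $\pi$ be a uniformizer. Then $\theta R\subset R$. Write
$g_m=\pi^{p_m}u_m$ and $h_m=\pi^{q_m}u'_m$ with $u_m,u'_m\in R^*$, and put
$$w=\prod_m (u'_m)^{p_m}u_m^{-q_m}\in R^*,\qquad\mbox{so that}\quad
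w|_C=\pm\partial_C\xi.$$
The summands of $\omega$ and $\eta_a$ are bimultiplicative and alternating in
$(g_m,h_m)$, and a pair of units contributes a form regular along $C$. So,
modulo forms regular along $C$,
\begin{equation}\label{polar}
\omega\equiv\frac{d\pi}{\pi}\wedge\frac{dw}{w},\qquad
\eta_a\equiv\frac{\theta\pi}{\pi}\,\frac{dw}{w}
-\frac{\theta w}{w}\,\frac{d\pi}{\pi}.
\end{equation}

If $C=Z_i$, then $\theta\pi/\pi\in R$. Both forms therefore have at most a
logarithmic pole along $C$, and the residue of $\omega$ is
$d\log(\partial_C\xi)$.

If $C\not\subset Z$, then $w=\pm c_C(1+\pi r)$ with $r\in R$. Substituting
this in (\ref{polar}) gives
$$\omega\equiv\frac{d\pi\wedge dr}{1+\pi r}\equiv 0,\qquad
\eta_a\equiv\frac{(\theta\pi)\,dr-(\theta r)\,d\pi}{1+\pi r}
-\frac{\delta c_C}{c_C}\,\frac{d\pi}{\pi}
\equiv-\frac{\delta c_C}{c_C}\,\frac{d\pi}{\pi}.$$

A rational section of a vector bundle on a smooth variety is regular if it is
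regular in codimension one. This proves (a). For (b), refine the cover so that
each of the finitely many curves $C\not\subset Z$ with $c_C\neq 1$ has an
equation $s_{C,a}$ on $U_a$. For the same reason,
$$\beta_a=\eta_a+\sum_C\frac{\delta c_C}{c_C}\,\frac{ds_{C,a}}{s_{C,a}},$$
with the sum taken over those curves, is a section of $\Omega^1_X(\log Z)$ on
all of $U_a$. By (\ref{diff}), the coboundary $(\beta_b-\beta_a)$ represents
$\omega\cdot\kappa+\sum_C(\delta c_C/c_C)[C]$. This class is therefore
zero. \qed

\section{Proof of the Main Theorem}

{\bf Proof of the variant:} By (1), one of the $f_i$ is not constant, say
$f_1$. The relative differential of $F_1$ on $\cZ_1/S$ is then regular and
non-zero at some point of $Z_{1,0}$, hence on a non-empty Zariski open subset
of $\cZ_1$. The smooth map $\cZ_1\to S$ is open, so $F_{1,t}$ is non-constant
for all $t$ in a non-empty Zariski open set. Hypothesis (3) says that $N_0=0$.
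By Lemma \ref{open}, Lemma \ref{generic}, and (2d) combined with (A) and (B),
a very general $t$ has all of the following properties:
\begin{itemize}
\item[(i)] $F_{1,t}$ is not constant;
\item[(ii)] $N_t=0$;
\item[(iii)] $W_t(\log)$ is spanned by classes that come from derivations of
$\C$;
\item[(iv)] $[C]=0$ in $H^1(X_t,\Omega^1_{X_t}(\log Z_t))$ for every curve
$C\subset X_t$.
\end{itemize}
Fix such a $t$, and suppose that $n\zeta_t$ lies in the image of $\gamma$ for
some $n\ge 1$. Then there are $\xi\in K_2(\C(X_t))$ and constants
$c_C\in\C^*$, almost all equal to $1$, such that
$$\partial\xi=Z_{1,t}\otimes F_{1,t}^n+Z_{2,t}\otimes F_{2,t}^n
+\sum_C C\otimes c_C.$$
Let $\omega$ be the logarithmic two-form that Proposition \ref{key} attaches
to $\xi$. By part (b) of the proposition, (iii) and (iv), we have
$\omega\cdot W_t(\log)=0$. So $\omega=0$ by (ii). But by part (a) the residue
of $\omega$ along $Z_{1,t}$ is $n\,dF_{1,t}/F_{1,t}$, which is non-zero by
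(i). This is a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{main}:} As in \cite{MS}, we check that
(2b) and (2c) imply (3). Let $\omega\in N_0$ and $\kappa\in H^1(X,T_X(-Z))$.
By (2c), their product in $H^1(X,\Omega^1_X)$ maps to zero in
$H^1(X,\Omega^1_X(\log Z))$. By (B), it lies in the image of
$\oplus_i H^0(Z_i,\cO_{Z_i})$. This holds for every $\kappa$, so $\omega=0$ by
(2b). \qed

\section{An Example}

The right hand side in Proposition \ref{key}(b) need not vanish, and for this
reason (2d) cannot be omitted from the variant. Let $x,y$ be affine coordinates
on $\P^2$. For $t\in S=\C\setminus\{0,1\}$, let $X_t$ be the blow-up of the
points $(1,1)$ and $(t,1/t)$, with exceptional curves $E_1$ and $E_t$. Let
$Z_{1,t}$ be the strict transform of the conic $xy=1$, and let $Z_{2,t}$ be
the line at infinity. Then
$$\partial\{x,1-xy\}=Z_{1,t}\otimes(1/x)+Z_{2,t}\otimes(-x/y)
+E_t\otimes t^{-1}.$$
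So the first two terms form a cycle $\zeta_t$ that satisfies (1) and (2a) and
lies in the image of $\gamma$ for every $t$.

Take a transcendental number $t$ as the base point. By the proof of Lemma
\ref{generic}, the class $\kappa=\rho_t(d/dt)$ comes from a derivation with
$\delta t=1$. For $\omega=d\log x\wedge d\log(1-xy)$ the proposition gives
$$\omega\cdot\kappa=t^{-1}[E_t].$$
Let $H$ be the pullback of the class of a line. The class $E_t$ is not a
combination of $Z_{1,t}=2H-E_1-E_t$ and $Z_{2,t}=H$, so
$\omega\cdot\kappa\neq 0$ by (A) and (B). Since $Z_t$ is an anticanonical
divisor, $\omega$ spans $H^0(\Omega^2_{X_t}(\log Z_t))$. Thus (3) holds as
well, although the conclusion of the variant fails.

\section{Further Remarks}

The number of components of $Z$ plays no role in the proof, and the functions
$F_i$ are used only to obtain property (i). On any fiber satisfying (ii),
(iii) and (iv), every cycle $\sum Z_{i,t}\otimes f_i$ with some $f_i$
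non-constant is indecomposable. Proposition \ref{key} also shows what can be
said without (2d). Properties (ii) and (iv) may be replaced by one condition:
there is no non-zero logarithmic two-form $\omega$ on $(X_t,Z_t)$ for which
$\omega\cdot W_t(\log)$ lies in the complex span of the divisor classes.

Finally, the argument of \cite{MS} gives information that is not part of the
criterion: the Deligne class of $\zeta_t$ is non-torsion modulo
$\NS(X_t)\otimes\C^*$. Our proof never forms this class and makes no claim
about it.

\end{document}
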